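\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newtheorem*{ex}{Example}
\newtheorem*{exs}{Examples}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\law}{\stackrel{\mathrm{law}}{=}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\fin}{\nolinebreak\hspace{\stretch{1}}$\lhd$}

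\begin{document}

\title{Exchangeable random measures for general permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Austin's representation theorem describes the random measures on spaces of arrays whose laws are invariant under all permutations of the index set. We determine for which smaller groups $G$ the description remains valid, once the directing functions are allowed to depend on the $G$-orbit of the index. For an oligomorphic group without algebraicity, a necessary and sufficient condition is the vanishing of the homology of certain complexes built from the orbits of $G$. The criterion is exact in each dimension, finite or infinite. It extends to all groups without algebraicity if the one-dimensional case is added to it.

As an application, the representation holds over every homogeneous structure with free amalgamation, such as the generic triangle-free graph, and over the generic partial order and the rational Urysohn space. These cases appear to be new even for arrays, where they extend the Aldous--Hoover Theorem.
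\end{abstract}

\section{Introduction}

The theorems of de Finetti, Aldous~\cite{Ald81}, Hoover~\cite{Hoo79} and Kallenberg~\cite{Kal05} express an exchangeable array as a function of independent noise attached to the finite subsets of its index set. Austin~\cite{Aus15} proved a corresponding theorem for exchangeable random measures on spaces of arrays. The problem of what survives under a smaller symmetry group goes back to Aldous~\cite[Section 12]{Ald85}. This paper finds how far the symmetry in Austin's theorem can be reduced.

Let $M$ be a countably infinite set and let $G\leq\Sym(M)$. For finite $B\subset M$, the pointwise stabilizer $G_B$ is regarded as a permutation group on $M\setminus B$. We assume throughout that $G$ has \textbf{no algebraicity}: all orbits of each $G_B$ on $M\setminus B$ are infinite. (Apart from points fixed by all of $G$, this is forced by the conclusion that we seek; see Subsection~\ref{subs:nec}.) A \textbf{tuple} is a finite sequence of distinct points, possibly empty. We write $[\bar a]$ for the $G$-orbit of a tuple, and $\bar a\equiv_B\bar b$ if two tuples lie in the same $G_B$-orbit, omitting $B$ if it is empty. The group is \textbf{oligomorphic} if it has finitely many orbits on tuples of each length.

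For $1\leq k\leq\infty$, a \textbf{$k$-dimensional array} is a family $(x_{\bar a})$ of elements of a standard Borel space $A$, indexed by the tuples of length at most $k$. The group acts by $(T^gx)_{\bar a}=x_{g\bar a}$. A random array is \textbf{$G$-exchangeable} if its law is invariant.

Let $U_e$ and $V_e$, for finite $e\subset M$ with $|e|\leq k$, be i.i.d. uniform on $[0,1)$. Suppose that a Borel function $f_p$ is given for each orbit $p$ of tuples. For $\bar a=(a_1,\ldots,a_m)$ and $I\subseteq[m]:=\{1,\ldots,m\}$, put $a_I=\{a_i:i\in I\}$ and
\[\widehat f(U,V)_{\bar a}=f_{[\bar a]}\big((U_{a_I},V_{a_I})_{I\subseteq[m]}\big).\]

\begin{dfn}
A \textbf{$G$-exchangeable random measure} (`\textbf{$G$-ERM}') is a random probability measure $\bmu$ on a space of arrays such that $T^g_\ast\bmu\law\bmu$ for all $g\in G$. It is \textbf{representable} if there are Borel functions $f_p$ such that
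\[\bmu(\cdot)\law\sfP\big(\widehat f(U,V)\in\cdot\,\big|\,U\big).\]
\end{dfn}

\begin{exs}
(1)\quad Theorem A of~\cite{Aus15} says that every $\Sym(M)$-ERM of finite dimension is representable. The arrays there are indexed by sets. This is the case of symmetric arrays, for which the $f_p$ can be made middle-symmetric by changing them on null sets.

(2)\quad If $\bmu$ is deterministic, it is the law of a $G$-exchangeable array, and representability amounts to the conclusion of the Aldous--Hoover Theorem, with one directing function for each orbit.

(3)\quad If $G$ is the automorphism group of a homogeneous graph and $k=2$, then pairs are directed by two functions, one for edges and one for non-edges. \fin
\end{exs}

Earlier work on smaller groups concerns the situation of example (2). Kallenberg~\cite{Kal92} proved the representation for contractable arrays, which is the case of $\Aut(\bbQ,<)$. Crane and Towsner~\cite{CT18} and Ackerman~\cite{Ack15} proved it for homogeneous structures that have disjoint $n$-amalgamation for every $n$. That hypothesis excludes the generic triangle-free graph. Without it, Crane and Towsner obtain a weaker representation, in which an entry may depend on a whole initial segment of the structure. In dimension one, Jahel and Tsankov~\cite{JT22} treated the oligomorphic groups with weak elimination of imaginaries, and some other groups are covered in~\cite{BJJ24,Tsa24}. Braunfeld, Jahel and Marimon~\cite{BJM24} allow many classes of forbidden substructures, for arrays whose dimension is less than the arity of the relations.

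Our criterion involves two further notions. A random array $X$ is \textbf{local} (for $G$) if
\[(X_{\phi\bar a})_{\bar a\in E}\law(X_{\bar a})_{\bar a\in E}\]
whenever $E$ is a finite set of tuples and $\phi$ is an injection from their points into $M$ such that $\phi\bar a\equiv\bar a$ for each $\bar a\in E$. The map $\phi$ need not extend to an element of $G$. We say that $G$ has the \textbf{de Finetti property} if, for every finite $B$, every one-dimensional $G_B$-exchangeable array is local for $G_B$.

Secondly, for a tuple $\bar a=(a_1,\ldots,a_n)$ in $M\setminus B$, let $\Delta_B(\bar a)$ be the simplicial complex whose maximal faces are
\[\{(1,ga_1),\ldots,(n,ga_n)\},\qquad g\in G_B.\]
A vertex $(i,b)$ has \textbf{colour} $i$ and \textbf{point} $b$. This is a coset complex in the sense of Abels and Holz~\cite{AH93}. We call $G$ \textbf{$k$-acyclic} if, for all $B$ and $\bar a$,
\[\widetilde H_j(\Delta_B(\bar a);\bbZ)=0\qquad\hbox{whenever}\quad 0\leq j\leq\min(k-1,n-2).\]

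\begin{thmA}
Let $G\leq\Sym(M)$ have no algebraicity and let $1\leq k\leq\infty$. The following are equivalent:
\begin{itemize}
\item[(i)] for every finite $B$, every $G_B$-ERM on $k$-dimensional arrays is representable;
\item[(ii)] for every finite $B$, every $k$-dimensional $G_B$-exchangeable array is local;
\item[(iii)] $G$ is $k$-acyclic and has the de Finetti property.
\end{itemize}
If $G$ is oligomorphic, then (iii) is equivalent to $k$-acyclicity alone. If $k=\infty$, then in (i) and (ii) it suffices to take $B=\emptyset$.
\end{thmA}

\begin{ex}
Let $G$ be the automorphism group of the circular order on $\bbQ/\bbZ$, and let $\bar a$ be a positively oriented triple. Write $\ell(x,y)$ for the length of the positive arc from $x$ to $y$. Give the edge from $(i,x)$ to $(i+1,y)$ the value $\ell(x,y)-1/3$, reading colours modulo $3$. This is a cocycle on $\Delta_\emptyset(\bar a)$. Its sum around the square $(1,0),(2,\frac14),(1,\frac12),(2,\frac34)$ is $-1$. So $H_1\neq0$, and (i) fails for $k=2$. \fin
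\end{ex}

The criterion can be checked for many familiar structures. Recall that a countable relational structure is homogeneous if isomorphisms between its finite substructures extend to automorphisms. Its \textbf{age} is the class of finite structures that embed in it. It has \textbf{free amalgamation} if its age is closed under gluing two structures along a common substructure without adding any relations.

\begin{thmB}
Let $\M$ be one of the following:
\begin{itemize}
\item[(a)] a countably infinite homogeneous relational structure with free amalgamation, or with disjoint $n$-amalgamation for every $n$;
\item[(b)] $(\bbQ,<)$, the generic partial order, or the rational Urysohn space.
\end{itemize}
Then every $\Aut(\M)$-ERM, of any dimension $k\leq\infty$, is representable.
\end{thmB}

Theorem B contains Austin's theorem and the representations of Kallenberg, Crane--Towsner and Ackerman mentioned above. It also shows that if $\M$ has free amalgamation and $\Aut(\M)$ is $k$-transitive, then every $k$-dimensional $\Aut(\M)$-ERM is exchangeable under all permutations. For random graphs over $3$-hypergraphs, this removes the assumption of finitely many forbidden substructures from~\cite[Theorem A]{BJM24}.

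Two questions are not addressed here. We do not decide which non-oligomorphic groups have the de Finetti property, and we do not study the uniqueness of the directing functions.

The main work is to prove that (iii) implies (i). The classical proofs condition on a spare infinite set of indices, which can stand in for any of the others. For a general group no such set exists: in a triangle-free graph, no vertex can stand in for an end of every edge. Spare indices are available only near one tuple at a time, and we use the topological hypothesis to join these local supplies together. Section~\ref{sec:top} contains the topology, and Section~\ref{sec:rep} constructs the spare indices. Section~\ref{sec:one} joins them together along a single orbit. Section~\ref{sec:end} completes the proof of Theorem A, and Section~\ref{sec:amalg} proves Theorem B.

\section{The homological condition}\label{sec:top}

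We begin with some notation. For finite $S\subset M$, let $X|_S$ be the family of entries of $X$ at tuples inside $S$. If $S$ is listed as a tuple $\bar a$, we index these entries by positions, so that $X|_{\bar a}$ and $X|_{\bar b}$ can be compared.

To \textbf{duplicate} $x\in S$ is to add a new point $x'\equiv_{S\setminus x}x$. This can always be done, since there is no algebraicity. A \textbf{blow-up} of $S$ is a family of disjoint non-empty sets, one for each point of $S$, all of whose transversals are $G$-equivalent to $S$. Repeated duplication gives blow-ups of any finite size.

Observe also that the link of $(i,a_i)$ in $\Delta_B(\bar a)$ is $\Delta_{B\cup a_i}(\bar a\setminus a_i)$, and that each of (i), (ii) and (iii) passes from $G$ to $G_B$.

\subsection{Necessity}\label{subs:nec}

\begin{proof}[Proof that (i) implies (ii)]
Apply (i) to the constant ERM equal to the law of $X$ and take expectations. This gives $X\law\widehat f(U,V)$. Such an array is local, because an injection carries distinct noise variables to distinct noise variables.
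\end{proof}

\begin{proof}[Proof that (ii) implies (iii)]
The de Finetti property is a special case of (ii). We prove acyclicity by induction on $j$, for all $B$ and $\bar a$ together. Let $z$ be a reduced $j$-cycle in $\Delta=\Delta_B(\bar a)$, where $0\leq j\leq\min(k-1,n-2)$.

First we arrange that distinct vertices of $z$ have distinct points. For a vertex $x=(i,b)$, write $z=z_0+x\ast w$, where $z_0$ does not involve $x$. Then $w$ is a $(j-1)$-cycle in the link of $x$. Hence $w=\partial u$ in that link, by induction or, when $j=0$, because the link is non-empty. Choose a new point $b'$ equivalent to $b$ over $B$ and all the points of $u$, and let $x'=(i,b')$. Replacing $x$ by $x'$ changes $z$ by $\pm\partial((x-x')\ast u)$. Do this for each vertex in turn.

Now let $\phi$ send the points of colour $i$ in $z$ injectively into the $i^{\mathrm{th}}$ set of a blow-up of $\bar a$ for $G_B$. It preserves the $G_B$-orbit of every face. The blow-up spans a join of $n$ non-empty discrete sets, which is $(n-2)$-connected. So $\phi z$ is a boundary.

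Let $\xi$ be a Haar-distributed element of the compact group of $\bbR/\bbZ$-valued $j$-cocycles on $\Delta$. At each tuple of length $j+1$, record the values of $\xi$ on all faces whose points, in order of colour, form that tuple. This is a $G_B$-exchangeable array of dimension $j+1\leq k$. Locality gives $\xi(z)\law\xi(\phi z)=0$. Thus every $\bbR/\bbZ$-valued cocycle vanishes on $z$, and so $z$ is a boundary.
\end{proof}

If $k=\infty$, locality for $G$ implies locality for $G_B$. Indeed, let $X$ be $G_B$-exchangeable and list $B$ as $\bar b$. For each $\bar b'\equiv\bar b$, choose $g$ with $g\bar b=\bar b'$ and an independent copy $X'$ of $X$, and put $Y_{(\bar b',g\bar a)}=X'_{\bar a}$. Make the other entries constant. Then $Y$ is $G$-exchangeable, and its locality under injections that fix $B$ is the locality of $X$. This accounts for the last sentence of Theorem A.

\begin{rmk}
Suppose, contrary to our standing assumption, that some $c\notin B$ has a finite $G_B$-orbit but is not fixed by $G$. After enlarging $B$, we may assume that $G_B$ fixes $c$. Take $B$ minimal with this property and write $B=B'\cup\{b\}$ with $b\notin B'$. Given i.i.d. uniform variables $\xi_a$, record $\xi_{gc}$ in the entries at both $gb$ and $gc$, for all $g\in G_{B'}$. A representation of this array would make $\xi_c$ a function of $(U_\emptyset,V_\emptyset)$, the same function for each point of the non-trivial orbit $G_{B'}c$. So (i) fails already for $k=1$. \fin
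\end{rmk}

\subsection{From homology to homotopy}

For disjoint non-empty tuples $\bar c^1,\ldots,\bar c^n$ in $M\setminus B$, the \textbf{block complex} $\Delta_B(\bar c^1,\ldots,\bar c^n)$ has maximal faces $\{(l,g\bar c^l):l\leq n\}$ for $g\in G_B$.

\begin{lem}\label{lem:blocks}
Let $d\geq0$, and suppose that every $\Delta_B(a_1,\ldots,a_n)$ is $\min(d,n-2)$-connected. Then the same holds for every block complex with $n$ blocks.
\end{lem}

\begin{proof}
Put $r=\min(d,n-2)$. We may assume $n\geq2$, and use induction on the total length of the blocks. Let $P$ be the poset of non-empty faces of $\Delta_B(\bar c)$, where $\bar c$ is the concatenation of the blocks. It is $r$-connected by hypothesis. Let $Q\subseteq P$ consist of the faces that contain all the colours of at least one block. Discarding the incomplete blocks is a decreasing, order-preserving retraction of $Q$ onto the face poset of the block complex, so these two are homotopy equivalent.

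If $t\in Q$, then $Q\cap P_{\geq t}$ has a least element. If $t\notin Q$, then $Q\cap P_{\geq t}$ is a poset of the same kind as $Q$, for $n$ non-empty blocks of smaller total length, over $B$ and the points of $t$. So it is $r$-connected in either case. Quillen's fibre lemma~\cite[Proposition 7.6]{Qui78} says that if $P$ and the preimages of all the $P_{\geq t}$ under a poset map $Q\to P$ are $r$-connected, then so is $Q$.
\end{proof}

\begin{prop}\label{prop:homotopy}
Suppose that $G$ is $k$-acyclic. Then:
\begin{itemize}
\item[(a)] $G_{C\cap C'}=\langle G_C,G_{C'}\rangle$ for all finite $C,C'$;
\item[(b)] every block complex with $n$ blocks is $\min(k-1,n-2)$-connected;
\item[(c)] if $G$ is oligomorphic, it has the de Finetti property.
\end{itemize}
\end{prop}

\begin{proof}
(a)\quad We may assume that neither set contains the other. By Lemma~\ref{lem:blocks} with $d=0$, the block complex of $C\setminus C'$ and $C'\setminus C$ over $C\cap C'$ is connected. This is the coset graph of $G_C$ and $G_{C'}$ in $G_{C\cap C'}$, so they generate that group.

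(b)\quad By Lemma~\ref{lem:blocks} and the Hurewicz Theorem, it suffices to show that $\Delta=\Delta_B(\bar a)$ has abelian fundamental group when $n\geq3$. In that case $\Delta$ and the links of its vertices are connected.

Let $x=(i,b)$ be a vertex and let $\gamma\in\pi_1(\Delta,x)$. Represent $\gamma$ by an edge loop. It is fixed by $G_C$, where $C$ consists of $B$ and the points on the loop. Let $c\in C\setminus(B\cup b)$. Each visit of the loop to a vertex with point $c$ can be pushed into the link of that vertex, where the point $c$ does not occur. So $\gamma$ is also fixed by $G_{C'}$ for some finite $C'\supseteq B\cup b$ that omits $c$. By (a), it follows that $G_{B\cup b}$ acts trivially on $\pi_1(\Delta,x)$.

Let $\widetilde G$ be the group of all lifts of elements of $G_B$ to the universal cover of $\Delta$, and let $N\leq\widetilde G$ be the deck group. We have just shown that every vertex stabilizer in $\widetilde G$ centralizes $N$. Such a stabilizer is transitive on the maximal faces containing its vertex. Since the cover is connected, the subgroup generated by the vertex stabilizers is transitive on all maximal faces. It also contains the stabilizer of a maximal face, because colours are preserved. So it is the whole of $\widetilde G$, and $N$ is central.

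(c)\quad We may replace $G$ by its closure, and it suffices to treat $B=\emptyset$. By (a), an open subgroup $H$ contains $G_C$ for a least finite set $C$. Then $H$ preserves $C$, so $[H:G_C]<\infty$. This is weak elimination of imaginaries. For a closed oligomorphic group with this property and no algebraicity, Jahel and Tsankov~\cite[Theorem 3.4 and Corollary 3.5]{JT22} prove that the members of an invariant family $(Y_a)_{a\in M}$ are conditionally independent over the invariant $\sigma$-algebra. Their conditional laws depend only on the orbit of $a$, and locality follows.
\end{proof}

It remains to prove that (iii) implies (i).

\section{Replicas of points}\label{sec:rep}

In this section $G$ has the de Finetti property. We replace each point of a finite set $S$ by an infinite exchangeable row of copies. The construction resembles that of the cube measures of Host and Kra~\cite{HK05}. An \textbf{$S$-array} is an array indexed by the tuples in $S\times\bbN$ that meet each \textbf{row} $\{x\}\times\bbN$ at most once.

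\begin{prop}\label{prop:rows}
Let $X$ be a $G$-exchangeable array. There are laws $\lambda_S$ of $S$-arrays, for finite $S\subset M$, with the following properties.
\begin{itemize}
\item[(a)] $\lambda_S$ is invariant under permuting each row separately.
\item[(b)] For each $n$, its marginal on $S\times[n]$ is the law of the corresponding entries of $X$ on some blow-up of $S$.
\item[(c)] The laws are compatible with restriction to subsets of $S$ and with the action of $G$.
\item[(d)] Suppose that $x'$ duplicates $x\in S$. If we discard the entries that meet both of the rows $x$ and $x'$, and merge those rows, then $\lambda_{S\cup x'}$ becomes $\lambda_S$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: one point.}\quad Fix $x\in M$. For finite $R\subset M\setminus x$, choose distinct points $x_1,x_2,\ldots\equiv_Rx$. By the de Finetti property for $G_R$, the law of $(X|_{R\cup x_i})_{i\in\bbN}$ does not depend on this choice. These laws are consistent as $R$ grows, and equivariant under $G_x$. Hence they define a $G_x$-exchangeable array $D_xX$ on $M\setminus x$, whose entry at $\bar b$ represents the sequence $(X|_{\bar b\cup x_i})_i$. The construction applies to stabilizers too, so it can be iterated.

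\emph{Step 2: two points.}\quad We show that $D_yD_xX\law D_xD_yX$, under the obvious identification of their entries. Fix a finite $R\subset M\setminus\{x,y\}$ and write $Z_{ab}=X|_{R\cup a\cup b}$. A \emph{rectangle} is a family of distinct points $x_1,\ldots,x_n,y_1,\ldots,y_m$ with $(x_i,y_j)\equiv_R(x,y)$ for all $i,j$. It is of the \emph{first kind} if the $x_i$ are all equivalent over $R\cup\{y_1,\ldots,y_m\}$. It is of the \emph{second kind} if the $y_j$ are all equivalent over $R\cup\{x_1,\ldots,x_n\}$.

After translating so that $x_1=x$, we see that on any rectangle of the first kind the law of $(Z_{x_iy_j})_{i,j}$ is the marginal of $D_yD_xX$. Likewise the second kind gives $D_xD_yX$. Both laws are invariant under separate permutations of $i$ and $j$. For a bounded real function $h$, let $t(n,m)$ and $t'(n,m)$ be the expectations of $\prod_{i,j}h(Z_{x_iy_j})$ for the two kinds. We may assume $n,m\geq2$.

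Take a rectangle of the first kind. Let $O_j$ be the orbit of $y_j$ over $R\cup\{x_1,\ldots,x_n\}$, and put $\eta_b=\prod_ih(Z_{x_ib})$ for $b\in O_j$. By the de Finetti property, the averages of $\eta_b$ along an enumeration of $O_j$ converge in $L^2$ to some $\xi_j$. For the same reason, each $\eta_b$ may be replaced by its $\xi_j$ in the expectation of a product over distinct points $b$. Therefore
\[t(n,m)=\sfE\prod_j\xi_j,\qquad t(n,2)=\sfE\,\xi_j\xi_{j'}\quad(j\neq j'),\qquad t'(n,r)=\sfE\,\xi_j^r\quad(r\geq1).\]
Hence $t'(n,2)-t(n,2)=\frac12\sfE(\xi_j-\xi_{j'})^2\geq0$, and equality implies $t(n,m)=t'(n,m)$ for all $m$. By symmetry $t(2,m)\geq t'(2,m)$, and equality implies $t(n,m)=t'(n,m)$ for all $n$. The two inequalities give $t(2,2)=t'(2,2)$. The first implication then gives $t(2,m)=t'(2,m)$ for all $m$, and the second gives $t=t'$.

To handle different bounded functions $h_{ij}$, adjoin to $X$ independent labels $L_a$, uniform on $[\max(n,m)]$. Apply the equality $t=t'$ to
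\[\sum_{i\leq n,\,j\leq m}\alpha_i\beta_j\,1_{\{L_a=i,\,L_b=j\}}\,h_{ij}(Z_{ab}).\]
On each side, the coefficient of $\prod_i\alpha_i^m\prod_j\beta_j^n$ is the same positive multiple of the expectation of $\prod_{i,j}h_{ij}(Z_{x_iy_j})$. So the two laws agree.

\emph{Step 3.}\quad For $S=\{s_1,\ldots,s_r\}$, let $\lambda_S$ be the law of the entry of $D_{s_r}\cdots D_{s_1}X$ at the empty tuple, read as an $S$-array. By Step 2, it does not depend on the order of the points. Property (a) follows since any point may be taken last. Property (b) follows by unwinding the definition. In (c), equivariance is clear, and for restriction we take the omitted points last.

For (d), first apply the operations $D_s$ for $s\in R=S\setminus x$, obtaining a $G_R$-exchangeable array $Y$. The retained entries of $D_{x'}D_xY$ are then given by the $Y|_{\{b\}}$ for distinct points $b$ of the single orbit $G_Rx$. Their joint law is the one that defines $D_xY$.
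\end{proof}

We also need the following form of the Gowers--Cauchy--Schwarz inequality (see~\cite{Gow07}). An array indexed by $\bbN^d$ is \textbf{separately exchangeable} if its law is invariant under permuting each coordinate of the index separately.

\begin{lem}\label{lem:CS}
Let $(f_\bi,g^1_\bi,\ldots,g^d_\bi)_{\bi\in\bbN^d}$ be a bounded, separately exchangeable array of real vectors, where $g^l_\bi$ does not depend on $i_l$. Write $\mathbf1=(1,\ldots,1)$. If $\sfE\prod_{\bi\in\{1,2\}^d}f_\bi=0$, then $\sfE f_{\mathbf1}g^1_{\mathbf1}\cdots g^d_{\mathbf1}=0$.
\end{lem}

\begin{proof}
Suppose that $(\xi_i,\eta)_{i\in\bbN}$ is bounded and exchangeable, with $|\eta|\leq1$. Averaging over $i$ and applying Cauchy--Schwarz gives $(\sfE\xi_1\eta)^2\leq\sfE\xi_1\xi_2$. Normalize so that $|g^l_\bi|\leq1$, and apply this in each coordinate $l$ in turn, with $\eta$ the product of the copies of $g^l$ then present. The result is $|\sfE f_{\mathbf1}\prod_lg^l_{\mathbf1}|^{2^d}\leq\sfE\prod_{\bi\in\{1,2\}^d}f_\bi$.
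\end{proof}

For finite $e\subset M$, let $\F_{\not\supseteq e}(X)$ be the $\sigma$-algebra generated by the entries of $X$ at tuples that do not contain all of $e$. Let $\F_{<e}(X)$ be generated by the entries at tuples that list proper subsets of $e$.

\begin{cor}\label{cor:CS}
Let $X$ be $G$-exchangeable, let $\bar a$ list a set $e$ of size $m\geq1$, and let $f$ be a bounded real function. Suppose that, for every blow-up of $\bar a$ by sets of size two, the product of $f(X|_{\bar b})$ over the $2^m$ transversals $\bar b$ has mean zero. Then $\sfE(f(X|_{\bar a})\,|\,\F_{\not\supseteq e}(X))=0$.
\end{cor}

\begin{proof}
It suffices to test against products $\prod_lg^l(X|_{S\setminus a_l})$ of bounded functions, for finite $S\supseteq e$. Apply Lemma~\ref{lem:CS} under $\lambda_S$, varying only the indices in the rows of $e$, and use Proposition~\ref{prop:rows}(a) and (b).
\end{proof}

\section{Proof for a single orbit}\label{sec:one}

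For an $m$-tuple $\bar s$ and a colouring $\chi:M\to[m]$, let
\[E_\chi=\{\bar a\equiv\bar s:\ \chi(a_i)=i\ \hbox{for all}\ i\}.\]
The next proposition is the main step.

\begin{prop}\label{prop:orbit}
Assume (iii). Let $X$ be $G$-exchangeable and let $\bar s$ have length $m$, where $1\leq m\leq k$. There is a Borel function $\varphi$ such that, for every colouring $\chi$,
\[(X_{\bar a})_{\bar a\in E_\chi}\law\big(\varphi((U_{a_I})_{I\subseteq[m]})\big)_{\bar a\in E_\chi}.\]
\end{prop}

\subsection{Some preliminaries on collapses}

An \textbf{elementary collapse} of a simplicial complex removes a non-empty face $\sigma$ and a face $\tau=\sigma\cup\{v\}$, where $\tau$ is the only face that properly contains $\sigma$. We call $v$ the \textbf{apex}. A finite complex is \textbf{collapsible} if such moves reduce it to a vertex.

\begin{lem}\label{lem:fill}
Let $K$ be a finite complex of dimension at most $d$, and let $\psi:K\to L$ be a simplicial map to a $d$-connected complex. Then $\psi$ extends to a simplicial map on a finite collapsible complex $T\supseteq K$ of dimension at most $d+1$.
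\end{lem}

\begin{proof}
If $K$ is empty, take a point. Otherwise let $\sd K$ be the barycentric subdivision, with vertices $\hat t$ for non-empty $t\in K$. Let $\pi:\sd K\to K$ send each $\hat t$ to a vertex of $t$. Let $C(K)$ be the complex with faces
\[t\cup\{\hat t_1,\ldots,\hat t_r\},\qquad t\subseteq t_1\subsetneq\cdots\subsetneq t_r,\]
where $t\in K$ may be empty and $r$ may be zero. It contains $K$ and $\sd K$, and has dimension at most $d+1$. It collapses onto $\sd K$: remove the non-empty faces $t\in K$ in order of decreasing size, noting that the link of $t$ at that stage is a cone with apex $\hat t$.

Two simplicial maps $\psi,\psi'$ are \emph{contiguous} if $\psi(t)\cup\psi'(t)$ is a face for every face $t$. In that case $\psi$ on $K$ and $\psi'\pi$ on $\sd K$ together define a simplicial map on $C(K)$. Our map $\psi$ is null-homotopic. So, by simplicial approximation~\cite[Section 3.5]{Spa66}, some $\psi\pi^r:\sd^rK\to L$ is joined to a constant map by a finite chain of contiguous maps. Since contiguity is preserved by precomposition with $\pi$, it follows that $\psi$ extends over
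\[C(K)\cup C(\sd K)\cup\cdots\cup C(\sd^{q-1}K)\]
for some $q$, with a constant restriction to $\sd^qK$. Attach a cone on $\sd^qK$ to obtain $T$.
\end{proof}

Now fix the law $\nu$ of a separately exchangeable array indexed by $\bbN^m$. Let $\Sigma$ be a finite complex in which each vertex is either \textbf{thin}, carrying one colour from $[m]$, or \textbf{fat}, carrying all $m$ colours. For each vertex $v$ and each colour $i$ that it carries, introduce a countably infinite \textbf{class} of \textbf{sites} of colour $i$ over $v$. A \textbf{cell} is a set of $m$ sites, one of each colour, whose vertices form a face of $\Sigma$. That face is its \textbf{support}.

A \textbf{system} on $\Sigma$ is a random family $(Z_e)$, indexed by cells, whose law is invariant under permuting each class separately. It is \textbf{standard} on a subcomplex if the entries supported there have the law obtained from $\nu$ by injecting the sites of each colour into $\bbN$.

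\begin{lem}\label{lem:collapse}
Suppose that $\Sigma$ can be reduced to a vertex by elementary collapses with fat apexes. Then a system that is standard on each simplex of $\Sigma$ is standard on $\Sigma$.
\end{lem}

\begin{proof}
By induction, we may assume that the system is standard on the complex $\Sigma_0$ obtained by a collapse of $\sigma$ and $\tau=\sigma\cup\{v\}$, where $v$ is fat. We show that its law is then determined by $\nu$. This suffices, since a standard system on $\Sigma$ satisfies the same assumptions.

Consider a set $\rho=\{r_1,\ldots,r_d\}$ of sites with distinct colours whose vertices form exactly $\sigma$. Let $W_\rho$ be the family of those $Z_e$ for which $e\supseteq\rho$ and $e\setminus\rho$ lies over $v$. These families partition the entries not supported in $\Sigma_0$. Define $\sigma$-algebras $\mathcal S\subseteq\N_\tau\subseteq\N$ as follows:
\begin{itemize}
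\item $\N$ is generated by all $Z_e$ with $e\not\supseteq\rho$;
\item $\N_\tau$ is generated by those among them that are supported in $\tau$;
\item $\mathcal S$ is generated by those among them for which $e\setminus\rho$ lies over $v$.
\end{itemize}
We claim that $\sfE(h\,|\,\N)=\sfE(h\,|\,\mathcal S)$ for every bounded function $h$ of finitely many entries of $W_\rho$.

Since $v$ is fat, there is a colour-preserving bijection from the sites over $\tau$ to the union of $\rho$ and the sites over $v$, which fixes $\rho$ and the finitely many sites used by $h$. The system is standard on $\tau$, so $\sfE(h\,|\,\N_\tau)$ and $\sfE(h\,|\,\mathcal S)$ have the same law, and hence the same norm. The $\sigma$-algebras are nested, so these expectations are equal. Thus $f=h-\sfE(h\,|\,\mathcal S)$ is orthogonal to $\N_\tau$. It is a function of the entries at cells made from $\rho$ and sites over $v$.

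Fix finitely many cells that do not contain $\rho$. In the class of each $r_l$, choose distinct sites $r_{l,1}=r_l,r_{l,2},\ldots$, of which only the first may occur in these cells. Let $f_\bi$ be obtained from $f$ by substituting $r_{l,i_l}$ for each $r_l$. If $\bi\neq\mathbf1$, then $f_\bi$ is $\N_\tau$-measurable, so $\sfE\prod_{\bi\in\{1,2\}^d}f_\bi=0$. Let $g^l$ be any bounded function of the entries at the chosen cells that omit $r_l$, and make the same substitutions in it. Lemma~\ref{lem:CS} gives $\sfE fg^1\cdots g^d=0$. Such products span a dense subspace of $L^2(\N)$ as the chosen cells vary, which proves the claim.

Now take a finite collection of sets $\rho$, closed under passing to subsets whose vertices still form $\sigma$. Starting from the entries supported in $\Sigma_0$, reveal the families $W_\rho$ in order of increasing $|\rho|$. When we reach $\rho$, everything revealed so far is $\N$-measurable and includes the generators of $\mathcal S$. By the claim, the conditional law of $W_\rho$ is its conditional law given $\mathcal S$. This is determined by $\nu$, because the system is standard on $\tau$.
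\end{proof}

\subsection{Proof of Proposition~\ref{prop:orbit}}

\begin{proof}
Let $\nu$ be the law under $\lambda_{\bar s}$ of the entries at $((s_1,i_1),\ldots,(s_m,i_m))$, for $\bi\in\bbN^m$. By the representation theorem for separately exchangeable arrays~\cite[Corollary 7.23]{Kal05}, it is the law of $(\varphi((\xi_{\bi|_I})_{I\subseteq[m]}))_\bi$ for some Borel $\varphi$. Here the $\xi_{\bi|_I}$ are i.i.d. uniform variables indexed by the partial functions $I\to\bbN$. So it suffices to show, for finite $E\subseteq E_\chi$, that $(X_{\bar a})_{\bar a\in E}$ has the law obtained from $\nu$ by injecting the points of each colour into $\bbN$.

Let $J\subseteq\Delta_\emptyset(\bar s)$ be the complex generated by the faces that come from $E$. Distinct vertices of $J$ have distinct points, since $\chi$ determines their colours. We regard them as thin.

\emph{Step 1: a collapsible complex containing $J$.}\quad By repeated duplication, extend $\bar s$ to a blow-up $P$ made of disjoint transversals $\bar s,\bar c^1,\ldots,\bar c^{m+1}$. Let
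\[\Gamma=\Delta_\emptyset(s_1,\ldots,s_m,\bar c^1,\ldots,\bar c^{m+1}).\]
Its first $m$ blocks span $\Delta_\emptyset(\bar s)$. For $t\in J$, including $t=\emptyset$, let $\Gamma_t$ consist of the faces $\theta$ in the last $m+1$ blocks for which $t\cup\theta\in\Gamma$. This is a block complex with $m+1$ blocks, over the points of $t$. By Proposition~\ref{prop:homotopy}(b), it is $(m-1)$-connected. Also $\Gamma_{t'}\subseteq\Gamma_t$ when $t'\supseteq t$.

By downward induction on $|t|$, we choose collapsible complexes $T_t$ of dimension at most $m-|t|$, with compatible simplicial maps $T_t\to\Gamma_t$, such that $T_{t'}\subseteq T_t$ when $t'\supseteq t$. To obtain $T_t$, apply Lemma~\ref{lem:fill} to the map $\bigcup_{t'\supsetneq t}T_{t'}\to\Gamma_t$, using new vertices each time. Declare all vertices of the $T_t$ to be fat, and put
\[\Sigma=\{t\cup\theta:\ t\in J,\ \theta\in T_t\},\]
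where $t$ or $\theta$ may be empty. This is a complex containing $J$, and we have a simplicial map $\Sigma\to\Gamma$ that is the identity on $J$.

The complex $\Sigma$ collapses to a vertex with fat apexes. Indeed, take the non-empty $t\in J$ in order of decreasing size. When we reach $t$, its link is $T_t$. Join $t$ to the collapses that reduce $T_t$ to a vertex $v$, and then remove $t$ and $t\cup\{v\}$. At the end only $T_\emptyset$ remains, and it is collapsible.

\emph{Step 2: a system on $\Sigma$.}\quad Assign a point of $M$ to each class of sites. Over a thin vertex, use its own point. For the class of colour $i$ over a fat vertex that maps to $(l,\bar b)\in\Gamma$, use $b_i$. Let $S$ be the set of all these points, and sample an $S$-array with law $\lambda_S$. Identify each class with an infinite subset of the row of its point, choosing these subsets to be pairwise disjoint.

The points assigned over any one simplex lie in a translate $gP$, with those of colour $i$ in its $i^{\mathrm{th}}$ set. In particular each cell meets $m$ distinct rows, and so indexes an entry of the $S$-array. These entries form a system, by Proposition~\ref{prop:rows}(a). It is standard on each simplex, by part (c) and repeated use of part (d) of that proposition. By Lemma~\ref{lem:collapse}, it is standard on $\Sigma$.

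Finally, choose one site over each vertex of $J$. These sites lie in distinct rows. By Proposition~\ref{prop:rows}(a) and (b), the entries at the cells they form have the law of $(X_{\bar a})_{\bar a\in E}$.
\end{proof}

\section{Completion of the proof}\label{sec:end}

Assume (iii). All arrays in this section are $k$-dimensional. An \textbf{extension} of $X$ is a $G$-exchangeable array, possibly on a larger probability space, whose entries include those of $X$ as coordinates. We may always replace the entries $X_{\bar a}$ by $X|_{\bar a}$.

\begin{prop}\label{prop:closed}
Every $G$-exchangeable array $X$ has an extension $Z$ such that, whenever $1\leq|e|\leq k$, the family $Z|_e$ is conditionally independent of $\F_{\not\supseteq e}(Z)$ over $\F_{<e}(Z)$.
\end{prop}

\begin{proof}
We first construct an extension $X'$ with the following property. For every such $e$ and every bounded function $h$ of $X|_e$, there is an $\F_{<e}(X')$-measurable $\bar h$ such that
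\begin{equation}\label{eq:hbar}
\sfE(h\,|\,\F_{\not\supseteq e}(Z))=\bar h\qquad\hbox{for every extension $Z$ of $X'$}.
\end{equation}

For each orbit $p$ of tuples of length $m$, with $1\leq m\leq k$, let $\varphi_p$ be given by Proposition~\ref{prop:orbit} for the entries $X|_{\bar a}$. For each $n\in\bbN$, choose a colouring $\chi^{p,n}:M\to[m]$ with i.i.d. uniform values, all independently of each other and of $X$. Write $E^{p,n}\subseteq p$ for the resulting set $E_\chi$.

Given $X$ and the colourings, sample arrays $\xi^{p,n}=(\xi^{p,n}_e)_{|e|\leq m}$ independently. For the law of $\xi^{p,n}$, use the conditional law of an i.i.d. uniform array $\xi$ given the values
\[\varphi_p((\xi_{a_I})_{I\subseteq[m]})=X|_{\bar a}\qquad\hbox{for all}\ \bar a\in E^{p,n}.\]
By Proposition~\ref{prop:orbit}, these identities then hold a.s. for $\xi=\xi^{p,n}$, and $\xi^{p,n}$ is an i.i.d. uniform array independent of $\chi^{p,n}$. Conditional laws are a.s. unique, so the construction is equivariant. Hence $X$, the colourings and the $\xi^{p,n}$ together form an extension $X'$.

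Let $\bar a\in p$ list $e$. Let $h_n=h(\varphi_p((\xi^{p,n}_{a_I})_I))$, and let $\bar h_n$ be its average over the single variable $\xi^{p,n}_e$. Consider
\[f_n=1_{\{\bar a\in E^{p,n}\}}(h_n-\bar h_n),\]
which is a function of $X'|_{\bar a}$. In the product of this function over the transversals of a blow-up, the variable attached to a whole transversal occurs in only one factor. So the product has mean zero. By Corollary~\ref{cor:CS}, $f_n$ is orthogonal to $\F_{\not\supseteq e}(Z)$ for every extension $Z$ of $X'$.

Almost surely $\bar a\in E^{p,n}$ for some $n$. Let $\Omega_n$ be the event that $n$ is the least such index. It belongs to $\F_{<e}(X')$; for $m=1$ this is because $\Omega_1$ is certain. Then $\bar h=\sum_n1_{\Omega_n}\bar h_n$ satisfies $h-\bar h=\sum_n1_{\Omega_n}f_n$, which proves~(\ref{eq:hbar}).

Now let $Z$ consist of all the iterates $X,X',X'',\ldots$. By~(\ref{eq:hbar}), $\sfE(h\,|\,\F_{\not\supseteq e}(Z))$ is $\F_{<e}(Z)$-measurable for every bounded function $h$ of the restriction to $e$ of any one iterate. These functions are dense in $L^2(\sigma(Z|_e))$.
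\end{proof}

The next proposition gives a representation that retains a prescribed part of the noise.

\begin{prop}\label{prop:code}
Suppose that $(U,X)$ is $G$-exchangeable, where $U=(U_e)_{|e|\leq k}$ is i.i.d. uniform. Then there are Borel functions $f_p$ such that
\[(U,X)\law(U,\widehat f(U,V)),\]
where $V$ is an i.i.d. uniform array independent of $U$.
\end{prop}

\begin{proof}
Let $Z$ be an extension of $(U,X)$ given by Proposition~\ref{prop:closed}. For non-empty $e$, Corollary~\ref{cor:CS} applies to every bounded function of $U_e$ with mean zero. So $U_e$ is independent of $\F_{\not\supseteq e}(Z)$.

If $\bar a$ lists $e$, write $Z_{<\bar a}$ for the entries that generate $\F_{<e}(Z)$ and $Z_{=\bar a}$ for the entries at the rearrangements of $\bar a$, both indexed by positions. By the Noise-Outsourcing Lemma~\cite[Theorem 6.10]{Kal02}, there is a Borel function $F_{[\bar a]}$ such that $F_{[\bar a]}(y,u,V_e)$ has the conditional law of $Z_{=\bar a}$ given $Z_{<\bar a}=y$ and $U_e=u$. By exchangeability, one function serves for the whole orbit.

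Define an array $Z'$ from $(U,V)$ by recursion on $|e|$. List $e$ as $\bar a$ in increasing order of the variables $U_{\{a\}}$, and put
\[Z'_{=\bar a}=F_{[\bar a]}(Z'_{<\bar a},U_e,V_e).\]
Each entry $Z'_{\bar b}$ is then a function of $(U_{b_I},V_{b_I})_I$, and this function depends only on $[\bar b]$.

To compare $(U,Z')$ with $(U,Z)$, take a finite family of sets closed under passing to subsets, and reveal the variables at these sets in order of increasing size. The two laws agree at $\emptyset$. When we reach a non-empty $e$, the part of $(U,Z)$ already revealed is $\F_{\not\supseteq e}(Z)$-measurable. It includes the generators of $\F_{<e}(Z)$, and it determines the listing $\bar a$. Given this part, $U_e$ is uniform. Given also $U_e$, which is a function of $Z|_e$, Proposition~\ref{prop:closed} shows that $Z_{=\bar a}$ has the conditional law encoded by $F_{[\bar a]}$. The same holds for $(U,Z')$ by construction. So the laws agree, and we finish by projecting to the coordinates of $X$.
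\end{proof}

\begin{proof}[Proof that (iii) implies (i)]
It suffices to treat $B=\emptyset$. We use the replica trick and the relative product from~\cite[Proposition 2.1 and Section 4.2]{Aus15}. Given the $G$-ERM $\bmu$, sample $X,X^1,X^2,\ldots$ independently from it, and put $Y_{\bar a}=(X^j_{\bar a})_{j\in\bbN}$. Then $(Y,X)$ is $G$-exchangeable. By the Law of Large Numbers $Y$ determines $\bmu$, and so $\sfP(X\in\cdot\,|\,Y)=\bmu$.

Apply Proposition~\ref{prop:code} to $Y$ together with an independent uniform array, and encode each pair of noise variables as one. This gives $Y\law\widehat g(U)$, where $\widehat g$ is defined like $\widehat f$ but with one source of noise. Couple $U$ with $(Y,X)$ so that $Y=\widehat g(U)$ and $U$ is conditionally independent of $X$ over $Y$. This coupling is $G$-exchangeable, by uniqueness of conditional laws, and $\sfP(X\in\cdot\,|\,U)=\bmu$. A second application of Proposition~\ref{prop:code}, now to $(U,X)$, gives
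\[\bmu(\cdot)\law\sfP\big(\widehat f(U,V)\in\cdot\,\big|\,U\big).\]
Together with Section~\ref{sec:top}, this proves Theorem A.
\end{proof}

\section{Relation to amalgamation properties}\label{sec:amalg}

Let $G=\Aut(\M)$. Both parts of Theorem B use the following form of the stability of inner products, which is familiar in model theory (see~\cite{Hru12}).

\begin{lem}\label{lem:ladder}
Let $X$ be $G_B$-exchangeable, and let $(a,\bar d)$ and $(a',\bar d)$ be tuples in $M\setminus B$. Suppose that for every $n$ there is a \textbf{ladder}: points $a_i$ and tuples $\bar d_j$, for $i,j\leq n$, such that
\[(a_i,\bar d_j)\equiv_B(a,\bar d)\quad\hbox{if}\ i\leq j,\qquad(a_i,\bar d_j)\equiv_B(a',\bar d)\quad\hbox{if}\ i>j.\]
Then $(X|_{\{a\}},X|_{\bar d})\law(X|_{\{a'\}},X|_{\bar d})$.
\end{lem}

\begin{proof}
For bounded real $h$ and $h'$, let $\alpha$ and $\beta$ be the expectations of $h\otimes h'$ under the two laws. The vectors $v_i=h(X|_{\{a_i\}})$ and $w_j=h'(X|_{\bar d_j})$ have inner product $\alpha$ if $i\leq j$ and $\beta$ otherwise. Taking a limit of Gram matrices gives infinite bounded sequences in a Hilbert space with the same property. If $v$ and $w$ are weak limit points of these, the two orders of taking limits give $\alpha=\langle v,w\rangle=\beta$.
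\end{proof}

\begin{proof}[Proof of Theorem B(a)]
We use only the following \emph{completion property}. Suppose that the cliques of a finite graph carry structures from the age of $\M$, compatibly under restriction. Then some structure in the age, on the whole vertex set, induces all of them.

Under free amalgamation, take exactly the relations given on the cliques. If $a$ and $b$ are non-adjacent, this structure is the free amalgam of its restrictions that omit $a$ and $b$ respectively, so it is in the age by induction. Disjoint $n$-amalgamation says that compatible structures on the proper subsets of an $n$-element set extend to that set, so under the second hypothesis we fill in the missing subsets in order of increasing size. The completion property gives disjoint amalgamation, and hence there is no algebraicity. We verify (iii) with $k=\infty$.

Suppose that $a\equiv_Ba'$ and that $\bar d$ avoids both points. The structure required of a ladder is specified on the sets $B\cup a_i\cup\bar d_j$. These are the maximal cliques of a graph, so ladders exist. By Lemma~\ref{lem:ladder}, we may move the points of a one-dimensional array within their orbits, one at a time, without changing the joint law. This gives the de Finetti property.

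Next, let $J$ be a finite subcomplex of $\Delta=\Delta_B(a_1,\ldots,a_n)$ of dimension at most $n-2$, and let $C$ be the set of its points. We show that the inclusion $J\to\Delta$ is null-homotopic. Introduce a new point $c_{t,i}$ of colour $i$ for each $i\in[n]$ and each $t\in J$, including $t=\emptyset$. Form a graph in which:
\begin{itemize}
\item $B\cup C$ is a clique;
\item $c_{t,i}$ is joined to $B$ and to the points of $t$ whose colour in $t$ is not $i$;
\item $c_{t,i}$ is joined to $c_{t',i'}$ if $i\neq i'$ and one of $t,t'$ contains the other.
\end{itemize}
Give $B\cup C$ its existing structure. In any other clique the indices of the new points form a chain, and the points of $C$ belong to the least face of that chain. So the points outside $B$ have well-defined, distinct colours, and we give the clique the structure of the corresponding part of $B\cup\bar a$. These structures are compatible. By completion and homogeneity, we can realize the new points in $\M$ over $B\cup C$. Regard them as vertices of $\Delta$.

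For $t\in J$, let $\Sigma_t\subseteq\Delta$ consist of the faces
\[t'\cup\{c_{t_1,i_1},\ldots,c_{t_r,i_r}\},\qquad t'\subseteq t_1\subseteq\cdots\subseteq t_r\subseteq t,\]
with distinct colours. Any face of $\Sigma_t$ that lacks colour $i$ can be extended by $c_{t,i}$.

We now use the Carrier Lemma~\cite[Lemma 10.1]{Bjo95}: two maps on a complex of dimension at most $d$ are homotopic if both send each face into a $d$-connected subcomplex that depends monotonically on the face. To a face $\theta\in\Sigma_t$ with fewer than $n$ vertices, assign the complex of subsets of $\theta\cup\{c_{t,1},\ldots,c_{t,n}\}$ with distinct colours. This is a cone and contains $c_{t,1}$. So the $(n-2)$-skeleton of $\Sigma_t$ is null-homotopic in $\Sigma_t$, which is therefore $(n-2)$-connected. The complexes $\Sigma_t$ in turn carry both the inclusion of $J$ and the constant map to $c_{\emptyset,1}$. Hence $G$ is $\infty$-acyclic.
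\end{proof}

\begin{proof}[Proof of Theorem B(b)]
These structures have no algebraicity. We verify (ii) with $k=\infty$ and $B=\emptyset$. Given $E$ and $\phi$ as in the definition of locality, let $S$ be the set of points of $E$. Then $S$ carries two structures, its own and the one pulled back by $\phi$. They agree on every pair contained in a member of $E$.

We join these structures by a sequence of changes, each of which affects just one other pair $\{a,b\}$ and admits ladders over $R=S\setminus\{a,b\}$. Every member of $E$ omits $a$ or $b$. So Lemma~\ref{lem:ladder}, applied to the $G_R$-exchangeable array $\bar c\mapsto X|_{R\cup\bar c}$, shows that each change preserves the law of the entries indexed by $E$.

For linear orders, repeatedly transpose two consecutive points that the two orders compare differently. A ladder is $a_1<b_1<a_2<b_2<\cdots$, placed in the appropriate gap of $R$.

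For partial orders, pass from each order to their intersection by deleting, one at a time, covering relations $a<b$ that are not in the intersection. For a ladder, replace $a$ and $b$ by antichains and put $a_i<b_j$ exactly when $i\leq j$. This is transitive, since a chain contains at most one $a_i$ and one $b_j$.

For rational metrics, let $d^\ast$ be the maximum of the two, and let $\varepsilon>0$ be such that all distances are integer multiples of $\varepsilon$. We pass from either metric $d$ to $d^\ast$. Among the pairs with $d<d^\ast$, choose $\{a,b\}$ with $d(a,b)$ least, and increase this distance by $\varepsilon$. The result is a metric. Otherwise we would have $d(a,b)=d(a,c)+d(c,b)$ for a third point $c$, and minimality would give $d^\ast(a,b)\leq d(a,b)$. For a ladder, replace each of $a$ and $b$ by points at mutual distance $\varepsilon$, and use the old or the new distance between $a_i$ and $b_j$ according as $i\leq j$ or $i>j$.
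\end{proof}

\end{document}
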